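\documentclass[12pt]{article}
\usepackage{fullpage,amssymb,amsmath,amsthm}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\DL}{\mathrm{DL}}
\newcommand{\Sym}{\mathop{\rm Sym}\nolimits}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem*{thmbinary}{Theorem \ref{thm:binary}}
\newtheorem*{thmprime}{Theorem \ref{thm:prime}}

\title{Horocyclic Products of Trees That Are Not Cayley Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bartholdi, Neuhauser and Woess realized many of the horocyclic products $\DL_d(q)$ of $d$ trees with branching number $q$ as Cayley graphs of affine groups. They left open whether all of these graphs are Cayley graphs, the first undecided case being $\DL_4(2)$. We answer this question in the negative. We show that $\DL_d(2)$ is a Cayley graph if and only if $d\leq 3$, and that for each prime $p$ only finitely many of the graphs $\DL_d(p)$ are Cayley graphs. The proof counts commutators in an arbitrary simply transitive group.
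\end{abstract}

\section*{Introduction}

The balls of the field $\F_p((t))$ of Laurent series form a tree in which every vertex has one parent and $p$ children. Each affine map $f\mapsto uf+r$ with $u\neq0$ acts on this tree. A ring of rational functions has several such completions, so its affine group acts on several trees at once.

For example, the maps $f\mapsto f+1$ and $f\mapsto tf$ generate the lamplighter group $\Z_2\wr\Z$, which acts on the trees of $\F_2((t))$ and $\F_2((t^{-1}))$. The pairs of vertices whose levels add up to zero form a Cayley graph of this group. If we add the map $f\mapsto(1+t)f$ and the tree of $\F_2((1+t))$, we obtain in the same way a Cayley graph of a finitely presented metabelian group of Baumslag. At this point we have used all three points of the projective line over $\F_2$. The graph, however, can be defined for any number $d$ of trees with any branching number $q$. It is called the \emph{horocyclic product} $\DL_d(q)$, and it is always vertex-transitive.

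Products of two trees were introduced by Diestel and Leader~\cite{DL}. Eskin, Fisher and Whyte~\cite{EFW} proved that for two different branching numbers the product is not even quasi-isometric to a Cayley graph, and Cornulier, Fisher and Kashyap~\cite{CFK} studied the lattices that occur when the two numbers are equal. Products of $d$ trees were investigated by Bartholdi, Neuhauser and Woess~\cite{BNW}. Using affine groups, they showed that $\DL_d(q)$ is a Cayley graph whenever each factor in the decomposition of $q$ into powers of distinct primes is at least $d-1$. The resulting groups were studied further in~\cite{ST,AR}. Whether $\DL_d(q)$ is a Cayley graph for the remaining parameters was left open in~\cite{BNW}, starting with $\DL_4(2)$. To our knowledge, none of these cases has been decided.

Large-scale geometry cannot give a negative answer here. Keeping only the levels divisible by $r$ shows that $\DL_d(2)$ is quasi-isometric to $\DL_d(2^r)$, and the latter is a Cayley graph once $2^r\geq d-1$. Our main result settles the question for binary trees.

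\begin{thmbinary}
The graph $\DL_d(2)$, $d\geq2$, is a Cayley graph if and only if $d\leq3$.
\end{thmbinary}

For the other primes we decide all but finitely many cases.

\begin{thmprime}
For each prime $p$, only finitely many of the graphs $\DL_d(p)$ are Cayley graphs.
\end{thmprime}

Part of the method has a parallel in the work of Savchuk and Sidki~\cite{SS}. They proved that an automorphism of a rooted tree that normalizes the group of translations of the boundary is an affine map $\mathbf x\mapsto\mathbf b+\mathbf xA$. The matrix $A$ is triangular, because conjugation respects the levels. On the binary tree its diagonal entries equal $1$, so $A-I$ pushes every translation one level deeper.

A simply transitive group of automorphisms of $\DL_d(p)$ has a normal subgroup $M$ that plays the role of the translations. We do not know that $M$ is abelian, but the diagonal entries can still be defined, and a commutator map takes the place of $A-I$. Counting the levels that this map gains and loses in the $d$ trees gives an inequality. It is a group version of the fact that a rational function on a curve takes the value $1$ no more often than it has poles. In the case of equality, ``$A-I$'' is invertible, and this provides an origin for the whole group. The main difficulty is that the group may permute the trees. We handle it by comparing the inequality with a bound on the group of these permutations and with the averaging argument of Plotkin~\cite{Pl} from coding theory.

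The paper is organized as follows. Section~\ref{sec:prelim} recalls the graphs, their automorphisms and the affine examples. In Section~\ref{sec:groups} we introduce $M$ and the diagonal entries, and in Section~\ref{sec:count} we prove the inequality. The two theorems are deduced in Sections~\ref{sec:binary} and~\ref{sec:prime}. Section~\ref{sec:open} lists the cases that remain open.

\section{Preliminaries}
\label{sec:prelim}

Fix a prime $p$ and an integer $d\geq2$. Let $T$ be the tree whose vertices of \emph{level} $n\in\Z$ are the cosets $x+t^n\F_p[[t]]$ in $\F_p((t))$. The \emph{parent} of such a vertex is the coset of level $n-1$ that contains it. Any two vertices have a common ancestor.

Let $\mathcal A(T)$ be the group of automorphisms of $T$ that preserve the parent relation. Each of them changes all levels by the same integer. If this integer is $0$, the automorphism fixes all sufficiently distant ancestors of any given vertex. Otherwise it preserves a unique line, its \emph{axis}. The axis has one vertex on each level and contains the ancestors of each of its vertices.

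Take $d$ copies $T_1,\ldots,T_d$ of $T$. A \emph{tuple} $v\in T_1\times\cdots\times T_d$ has a vector of levels $\ell(v)\in\Z^d$, and the sum of these levels is its \emph{degree} $\deg v$. The vertices of $\DL_d(p)$ are the tuples of degree $0$. Two of them are adjacent if one is obtained from the other by replacing one coordinate with its parent and another coordinate with one of its children.

Let $L$ be the lattice of vectors in $\Z^d$ with sum $0$. It is generated by the \emph{roots} $e_i-e_j$, $i\neq j$. For an integer vector $\lambda$ with sum $0$ we put
\[\|\lambda\|=\sum_i\max(\lambda_i,0).\]
Such a vector has at most $2\|\lambda\|$ nonzero coordinates.

\begin{theorem}[{\cite[Section 2]{BNW}}]
\label{thm:aut}
The automorphisms of $\DL_d(p)$ are exactly the maps given by $\gamma(v)_{\pi(i)}=\gamma_i(v_i)$, where $\pi\in\Sym(d)$ and $\gamma_1,\ldots,\gamma_d\in\mathcal A(T)$ are automorphisms whose changes of level add up to $0$.
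\end{theorem}

Thus every automorphism $\gamma$ acts on tuples of all degrees, and $\ell(\gamma v)=\pi\ell(v)+b$ for some $b\in L$. This defines a homomorphism $\gamma\mapsto(\pi,b)$ to $L\rtimes\Sym(d)$. All our actions are on the left.

Recall that a connected graph is a Cayley graph if and only if some group of its automorphisms acts simply transitively on the vertices. We include the following case of the construction in~\cite{BNW}, since it is the model for our arguments.

\begin{proposition}[\cite{BNW}]
\label{prop:affine}
If $d\leq p+1$, then $\DL_d(p)$ is a Cayley graph.
\end{proposition}

\begin{proof}
Choose distinct $c_1,\ldots,c_{d-1}\in\F_p$. Let $U$ be the multiplicative group generated by the elements $t-c_j$, and let $R$ be the ring generated by $U$. The maps $f\mapsto uf+r$ with $u\in U$ and $r\in R$ act on the trees of the fields $\F_p((t-c_j))$ and $\F_p((t^{-1}))$. Assign level $0$ to the balls $\F_p[[t-c_j]]$ and $t^{-1}\F_p[[t^{-1}]]$. Multiplication by $t-c_j$ adds $e_j-e_d$ to the vector of levels, so $U$ acts simply transitively on $L$. By the partial fraction decomposition, $R$ acts simply transitively on the tuples with $\ell(v)=0$.
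\end{proof}

\section{Simply transitive groups and their diagonal entries}
\label{sec:groups}

From now on $\Gamma$ is a group of automorphisms of $\DL_d(p)$ that acts simply transitively on the vertices. We use the following notation.
\begin{itemize}
\item $Q$ and $M$ are the image and the kernel of $\Gamma\to L\rtimes\Sym(d)$.
\item $P$ is the image of $Q$ in $\Sym(d)$, and $\Lambda=Q\cap L$.
\item $\Gamma^0$ is the preimage of $\Lambda$ in $\Gamma$. The image in $\Lambda$ of an element of $\Gamma^0$ is its \emph{shift}.
\item $P_0$ is the stabilizer of $0\in L$ in $Q$, viewed as a subgroup of $P$.
\end{itemize}
The group $Q$ is transitive on $L$, so $P\cong Q/\Lambda$ acts transitively on $L/\Lambda$ with stabilizer $P_0$. Hence the index $\nu=[L:\Lambda]$ is finite and
\begin{equation}
\label{eq:order}
|P|=\nu\,|P_0|.
\end{equation}
In Proposition~\ref{prop:affine} we have $M=R$ and $P=1$. We write $M_v$ for the stabilizer in $M$ of a tuple or a vertex $v$.

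\begin{lemma}
\label{lem:orders}
We have $|P_0|=p^g$ for some integer $g\geq0$. Moreover:
\begin{itemize}
\item[(a)] if $\deg v=-k\leq0$, then $M_v$ is a finite $p$-group of order at least $p^{k-g}$;
\item[(b)] there is $k_0$ such that $|M_v|=p^{k-g}$ whenever $\deg v=-k\leq-k_0$;
\item[(c)] $M$ is transitive on each level of each tree $T_i$, and for each $u\in T_i$ the group $M_u$ induces a cyclic group of order $p$ on the children of $u$.
\end{itemize}
\end{lemma}

\begin{proof}
For $h\in\Z^d$ let $H(h)$ be the set of tuples $v$ with $\ell(v)=h$. If $h\in L$, then the stabilizer of $h$ in $\Gamma$ is simply transitive on $H(h)$ and contains $M$ with index $|P_0|$. So $M$ acts freely on $H(h)$ with $|P_0|$ orbits.

Now let $v\in H(h)$ have degree $-k\leq 0$. Passing to an ancestor in the first coordinate gives an $M$-equivariant map $H(h+ke_1)\to H(h)$ whose fibers have $p^k$ elements. The group $M_v$ acts freely on the fiber over $v$. Its orbits there correspond to the $M$-orbits lying over $Mv$. Therefore $p^k/|M_v|$ is an integer not exceeding $|P_0|$, and it equals $|P_0|$ if $M$ is transitive on $H(h)$.

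Choose representatives of the finitely many $M$-orbits in $H(0)$. For some $r\geq0$ they have a common ancestor of level $-r$ in each coordinate, so $M$ is transitive on $H(-r,\ldots,-r)$. As $M$ is normal and $Q$ is transitive on $L$, the same holds for $H(h-(r,\ldots,r))$ for every $h\in L$. Passing to ancestors, we see that $M$ is transitive on $H(h)$ whenever the sum of $h$ is at most $-rd$. It follows that $|P_0|$ is a power of $p$, and that (a) and (b) hold with $k_0=rd$.

It also follows that $M$ is transitive on each level of $T_i$, so $M_u$ is transitive on the children of $u$. Every element of $M$ fixes a tuple of negative degree, and thus has $p$-power order by (a). A transitive $p$-subgroup of $\Sym(p)$ is cyclic of order $p$, which proves (c).
\end{proof}

The next lemma shows that $g$ is large when $d$ is large. Its proof is Plotkin's averaging argument~\cite{Pl}.

\begin{lemma}
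\label{lem:plotkin}
For every $n\geq1$,
\[d\left(\frac{p^n-1}{p-1}-n\right)\leq(p^n-1)(g+n-1).\]
In particular, $g\geq1$ if $d\geq p+2$.
\end{lemma}

\begin{proof}
Take a tuple $v$ of degree $-(g+n)$. By Lemma~\ref{lem:orders}(a), $M_v$ has a subgroup $F$ of order $p^n$. In each tree choose a sequence $v_i=u_{i,0},u_{i,1},\ldots,u_{i,n}$ in which each vertex is the parent of the next. We count the triples $(a,i,j)$ such that $a\in F\setminus\{1\}$, $1\leq j\leq n$, and $a$ fixes $u_{i,j}$.

Each $a$ occurs in at most $g+n-1$ triples, since otherwise it would fix a tuple of degree $0$. On the other hand, the stabilizer of $u_{i,j}$ has index at most $p^j$ in $F$, so the pair $(i,j)$ occurs in at least $p^{n-j}-1$ triples. Summation gives the inequality. For $n=2$ it reads $d\leq(p+1)(g+1)$.
\end{proof}

We now define the diagonal entries. Fix $i$, and let $\Gamma_i$ be the group of elements of $\Gamma$ with $\pi(i)=i$ and $b_i=0$. It acts on $T_i$ preserving the levels. Let $\gamma\in\Gamma_i$, and let $u\in T_i$ have level $n$. By Lemma~\ref{lem:orders}(c), some element of $M\gamma$ fixes $u$. This element normalizes $M_u$, so it acts on the cyclic group that $M_u$ induces on the children of $u$. The action is raising to some power
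\[\kappa_n(\gamma)\in\F_p^\times.\]
This power does not depend on the chosen element of $M\gamma$, because the cyclic group is abelian. It does not depend on $u$, because $M$ is transitive on the level. If $M$ consists of translations and $\gamma$ is affine, the numbers $\kappa_n(\gamma)$ are the diagonal entries of the matrix of $\gamma$ in the sense of~\cite{SS}.

\begin{lemma}
\label{lem:diag}
Each $\kappa_n\colon\Gamma_i\to\F_p^\times$ is a homomorphism that is trivial on $M$. Let $\gamma\in\Gamma_i$.
\begin{itemize}
\item[(a)] If $x\in\Gamma^0$ adds $m$ to the levels of $T_i$, then $\kappa_n(x^{-1}\gamma x)=\kappa_{n+m}(\gamma)$.
\item[(b)] If $\gamma$ fixes a vertex $u$ of level $n$ and $\kappa_n(\gamma)=1$, then $\gamma$ permutes the children of $u$ by a power of a $p$-cycle. In particular, if it fixes one child, it fixes all of them.
\item[(c)] If $\kappa_n(\gamma)=1$ for all $n$, then any given finite subset of $T_i$ is fixed pointwise by $\gamma^{p^j}$ for all large $j$.
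\end{itemize}
\end{lemma}

\begin{proof}
The first statement and (a) follow from the definition. Part (b) holds because the centralizer of a $p$-cycle in $\Sym(p)$ consists of its powers. For (c), choose a common ancestor $u$ of the finite set that is fixed by $\gamma$. By (b) and induction on $j$, the element $\gamma^{p^j}$ fixes all descendants of $u$ at distance at most $j$ from $u$.
\end{proof}

\section{Counting commutators}
\label{sec:count}

For $c\in\Gamma^0$ with nonzero shift we consider the map
\[\delta_c\colon M\to M,\qquad\delta_c(a)=a^{-1}cac^{-1}.\]
In the affine case this is the linear map $A-I$, where $A$ is the matrix of $c$.

\begin{lemma}
\label{lem:injective}
The centralizer of $c$ in $M$ is trivial, and $\delta_c$ is injective.
\end{lemma}

\begin{proof}
The element $c$ has an axis in some tree $T_i$. If $a\in M$ commutes with $c$, then $a$ preserves this axis and the levels, so it fixes the axis pointwise. It also fixes a vertex in each of the other trees. Hence it fixes a tuple of degree $0$, and $a=1$. Finally, if $\delta_c(a)=\delta_c(a')$, then $a'a^{-1}$ commutes with $c$.
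\end{proof}

If $A-I$ is invertible, an affine map has a unique fixed point, which can be taken as the origin. The next lemma is the counterpart of this observation.

\begin{lemma}
\label{lem:origin}
If $\delta_c$ is surjective, then $g=0$.
\end{lemma}

\begin{proof}
Since $\delta_c(a)c=a^{-1}ca$, every element of $Mc$ is conjugate to $c$ under $M$. Let $C$ be the centralizer of $c$ in $\Gamma^0$. The group $\Gamma^0/M\cong\Lambda$ is abelian, so all $\Gamma^0$-conjugates of $c$ lie in $Mc$, and thus $\Gamma^0=MC$. By Lemma~\ref{lem:injective}, $C$ is a complement to $M$ in $\Gamma^0$. In particular, $C\cong\Lambda$ is abelian.

Let $\gamma\in\Gamma$. Then $\gamma C\gamma^{-1}$ is another complement, so it contains $a^{-1}ca$ for some $a\in M$. The group $(a\gamma)C(a\gamma)^{-1}$ is abelian and contains $c$, so it lies in $C$. Being a complement, it equals $C$. Thus every coset of $M$ in $\Gamma$ meets the normalizer of $C$.

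As $\Lambda$ has finite index in $L$, for each $i$ some element of $C$ has an axis in $T_i$. Since $C$ is abelian, this axis is the unique $C$-invariant line in $T_i$. The normalizer of $C$ permutes these $d$ lines. Let $o$ be the tuple of their vertices of level $0$. Every element $(\pi,0)$ of $Q$ has a preimage that normalizes $C$, and this preimage fixes $o$. The action on the vertices of $\DL_d(p)$ is free, so $P_0=1$.
\end{proof}

We can now prove the inequality on which both theorems rest.

\begin{proposition}
\label{prop:count}
Let $c\in\Gamma^0$ have shift $\lambda\neq0$, and let $Z=\{i:\lambda_i=0\}$. For each $i\in Z$ let an integer $n_i\geq0$ be given. Call a vertex $u\in T_i$ \emph{admissible} if $c$ fixes all descendants of $u$ at distance $n_i$ from $u$ (for $n_i=0$, if $c$ fixes $u$).
\begin{itemize}
\item[(a)] If each $T_i$ with $i\in Z$ has an admissible vertex, then $\sum_{i\in Z}n_i\leq\|\lambda\|$.
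\item[(b)] Suppose that $g\geq1$, and that each $T_i$ with $i\in Z$ has a vertex $o_i$ all of whose sufficiently distant ancestors are admissible. Then $\sum_{i\in Z}n_i<\|\lambda\|$.
\end{itemize}
\end{proposition}

\begin{proof}
We define two tuples $v$ and $w$. For $i\in Z$, let $v_i$ be admissible, and let $w_i$ be any of its descendants at distance $n_i$. For $i\notin Z$, let $v_i$ lie on the axis of $c$, and let $w_i$ be the one of the vertices $v_i$ and $cv_i$ that has the smaller level. Then
\[\deg w=\deg v-\|\lambda\|+\sum_{i\in Z}n_i.\]
Since $\lambda\neq0$, we can move some $v_i$ along its axis so that both degrees are at most $-k_0$.

We claim that $\delta_c(M_v)\subseteq M_w$. Let $a\in M_v$. If $i\notin Z$, then $a$ fixes $v_i$ and $cac^{-1}$ fixes $cv_i$, so both elements fix $w_i$. If $i\in Z$, then the set of descendants of $v_i$ at distance $n_i$ is preserved by $a$ and fixed pointwise by $c$. So $a$ and $cac^{-1}$ agree on this set, and $\delta_c(a)$ fixes $w_i$. This proves the claim.

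By Lemma~\ref{lem:injective} we get $|M_v|\leq|M_w|$, and Lemma~\ref{lem:orders}(b) gives $\deg w\leq\deg v$. This is (a).

Suppose that in the situation of (b) we had $\sum n_i=\|\lambda\|$. Then $|M_v|=|M_w|$, so $\delta_c(M_v)=M_w$ for all choices of $v$ and $w$ as above. We may take $w_i$ to be an arbitrarily distant ancestor of $o_i$ for $i\in Z$, and a vertex of arbitrarily negative level on the axis for $i\notin Z$. Every element of $M$ fixes such a tuple $w$. Hence $\delta_c$ is surjective, contrary to Lemma~\ref{lem:origin}.
\end{proof}

The first consequence is that $\Lambda$ has no short vectors.

\begin{corollary}
\label{cor:index}
Let $d\geq p+2$ and $k=\lfloor d/(p+1)\rfloor$. Then $\Lambda$ contains no vector with $0<\|\lambda\|\leq k$. In particular, $\Lambda$ contains no root, and
\[\nu\geq\binom{d+k-1}{k}.\]
\end{corollary}

\begin{proof}
Let $x\in\Gamma^0$ have shift $\lambda\neq0$, and put $c=x^{p-1}$. If $\lambda_i=0$, then all diagonal entries of $c$ on $T_i$ equal $1$. The element $c$ fixes all distant ancestors of a vertex of $T_i$, so by Lemma~\ref{lem:diag}(b) it fixes all children of all sufficiently distant ancestors. We have $g\geq1$ by Lemma~\ref{lem:plotkin}. Thus Proposition~\ref{prop:count}(b) with $n_i=1$ shows that $\lambda$ has fewer than $(p-1)\|\lambda\|$ zero coordinates. It has at most $2\|\lambda\|$ other coordinates, so $d<(p+1)\|\lambda\|$, and $\|\lambda\|>k$.

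It follows that the $\binom{d+k-1}{k}$ vectors in $\Z^d$ with nonnegative coordinates and sum $k$ are pairwise incongruent modulo $\Lambda$. All of them lie in one coset of $L$.
\end{proof}

The second consequence bounds $P$ from above. Let $m_j$ be the positive generator of the group $\{\lambda_j:\lambda\in\Lambda\}$, and let $m=\min_jm_j$. The first $d-1$ coordinates identify $L$ with $\Z^{d-1}$, so
\begin{equation}
\label{eq:m}
\nu\geq m^{d-1}.
\end{equation}
Fix an index $i$ with $m_i=m$, and let $P_i$ be its stabilizer in $P$.

\begin{lemma}
\label{lem:stabilizer}
The group $P_i$ has a $p$-subgroup of index at most $m(p-1)^{2m}$. Consequently,
\[|P|\leq d\,m\,(p-1)^{2m}p^e,\]
where $p^e$ is the largest power of $p$ dividing $(d-1)!$. Here $e\leq(d-2)/(p-1)$.
\end{lemma}

\begin{proof}
Sending $(\pi,b)$ to $b_i$ induces a homomorphism $P_i\to\Z/m\Z$ whose kernel is the image of $\Gamma_i$. So this image has index at most $m$ in $P_i$. Let $K\leq\Gamma_i$ be the intersection of the kernels of all $\kappa_n$. It is enough to show that $[\Gamma_i:K]\leq(p-1)^{2m}$ and that the image of $K$ in $P$ is a $p$-group.

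Choose $x\in\Gamma^0$ that adds $m$ to the levels of $T_i$. For $\gamma\in\Gamma_i$ the element $y=x^{-1}\gamma x\gamma^{-1}$ lies in $\Gamma^0\cap\Gamma_i$, and Lemma~\ref{lem:diag}(a) gives
\[\kappa_n(y)=\kappa_{n+m}(\gamma)/\kappa_n(\gamma).\]
Since $\Gamma^0/M$ is abelian, $x^{-1}yx\in My$, so $\kappa_{n+m}(y)=\kappa_n(y)$. Hence the whole sequence $\kappa_n(\gamma)$ is determined by its terms with $0\leq n<2m$. This bounds the index of $K$.

Now suppose that the permutation $\pi$ of some $\gamma\in K$ has prime order $r\neq p$. As $\Lambda$ has finite index in $L$, there is $z\in\Gamma^0$ whose shift $\lambda$ satisfies $\mu:=\pi\lambda-\lambda\neq0$. Note that $\mu_i=0$. Let $E$ be the set of descendants at distance $\|\mu\|+1$ of some vertex of $T_i$. By Lemma~\ref{lem:diag}(c) there is a power $N$ of $p$ such that $N\equiv1\pmod r$ and $\gamma^N$ fixes $E\cup z^{-1}E$ pointwise. The element
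\[c=\gamma^Nz\gamma^{-N}z^{-1}\in\Gamma^0\]
has shift $\mu$ and fixes $E$ pointwise. This contradicts Proposition~\ref{prop:count}(a), applied with $n_i=\|\mu\|+1$ and with $n_j=0$ for the other zero coordinates of $\mu$.

Finally, $[P:P_i]\leq d$ and $P_i\leq\Sym(d-1)$. The bound on $e$ follows from Legendre's formula.
\end{proof}

\section{Products of binary trees}
\label{sec:binary}

In this section $p=2$ and $d\geq4$, so $g\geq1$. The estimates obtained so far will exclude all $d\geq6$. For $d=4$ and $d=5$ we need to apply Proposition~\ref{prop:count} to elements that permute the trees.

For $(\pi,b)\in Q$, the \emph{cycle sums} are the numbers $\sum_{j\in O}b_j$, where $O$ runs over the cycles of $\pi$, including those of length $1$. They form a vector $s$ with sum $0$.

\begin{lemma}
\label{lem:involution}
If $(\pi,b)\in Q$, the permutation $\pi$ is an involution, and $s\neq0$, then $s$ has fewer than $\|s\|$ zero coordinates.
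\end{lemma}

\begin{proof}
Let $\gamma\in\Gamma$ be a preimage of $(\pi,b)$. Then $c=\gamma^2$ lies in $\Gamma^0$, and its shift $\lambda=b+\pi b$ satisfies $\|\lambda\|=2\|s\|$.

A cycle of length $2$ with sum $0$ gives two zero coordinates $j$ of $\lambda$. For each of them we take $n_j=1$. All distant ancestors of a vertex are admissible, since an automorphism that fixes one of two children fixes both.

A cycle $\{j\}$ with $b_j=0$ gives one zero coordinate, for which we take $n_j=2$. If $u$ is a sufficiently distant ancestor of a vertex of $T_j$, then $\gamma$ fixes both children of $u$. So $\gamma^2$ fixes the four grandchildren, and $u$ is admissible.

Thus each zero coordinate of $s$ contributes $2$ to $\sum n_j$, and Proposition~\ref{prop:count}(b) applies.
\end{proof}

\begin{theorem}
\label{thm:binary}
The graph $\DL_d(2)$, $d\geq2$, is a Cayley graph if and only if $d\leq3$.
\end{theorem}

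\begin{proof}
For $d\leq3$ we use Proposition~\ref{prop:affine}. Suppose that $d\geq4$ and that a simply transitive group $\Gamma$ exists. By~\eqref{eq:order}, \eqref{eq:m} and Lemma~\ref{lem:stabilizer},
\[2m^{d-1}\leq|P|\leq d\,m\,2^{d-2}.\]
So $(m/2)^{d-2}\leq d/2$, which forces $m\leq2$. Hence $P_i$ has a $2$-subgroup of index at most $2$, and is itself a $2$-group. Together with Corollary~\ref{cor:index} this gives, for $k=\lfloor d/3\rfloor$,
\begin{equation}
\label{eq:main}
2^g\binom{d+k-1}{k}\leq2^g\nu=|P|\leq d\,2^e.
\end{equation}
Lemma~\ref{lem:plotkin} with $n=3$ and $n=4$ gives $g\geq4d/7-2$ and $g\geq11d/15-3$. We consider three cases.

\smallskip\noindent\textbf{Case I.} $d\geq12$. We have $\binom{d+k-1}{k}=d\prod_{j=2}^k(d+j-1)/j$. Each factor of the product is at least $4-1/k>2^{9/5}$, and there are $k-1\geq(d-5)/3$ factors. So the left side of~\eqref{eq:main} is greater than
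\[d\cdot2^{11d/15-3+3(d-5)/5}=d\cdot2^{4d/3-6}\geq d\cdot2^{d-2}.\]
This is impossible, since $e\leq d-2$.

\smallskip\noindent\textbf{Case II.} $6\leq d\leq11$. The following table contradicts~\eqref{eq:main}.
\[\begin{array}{c|cccccc}
d&6&7&8&9&10&11\\ \hline
\text{lower bound for }g&2&3&3&4&5&6\\
\binom{d+k-1}{k}&21&28&36&165&220&286\\
\text{lower bound for }|P|&84&224&288&2640&7040&18304\\
d\,2^e&48&112&128&1152&1280&2816
\end{array}\]

\smallskip\noindent\textbf{Case III.} $d=4$ or $d=5$. Here $\nu\geq d$ and $|P|\geq2d$.

Let $\pi\in P$ be an involution with $n$ cycles. Taking cycle sums maps $L$ onto the lattice $L'$ of vectors in $\Z^n$ with sum $0$. Let $\Lambda'$ be the image of $\Lambda$, and let $r=[L':\Lambda']$. The kernel of the map contains a root $e_j-e_{\pi(j)}$, and $\Lambda$ contains no root. So $r$ is a proper divisor of $\nu$. We claim that $\pi$ can be chosen so that
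\begin{equation}
\label{eq:choice}
n\geq3,\qquad r\leq3,\qquad r<n.
\end{equation}

If $d=4$, then~\eqref{eq:main} gives $|P|=8$ and $\nu=4$. So $P$ is a Sylow subgroup of $\Sym(4)$ and contains a transposition. For it, $n=3$ and $r\leq2$.

Let $d=5$. As $|P|\geq10$, the group $P$ is not a $2$-group. Since $P_i$ is a $2$-group, the orbit of $i$ has $3$ or $5$ points. If it has $3$ points, then $P\leq\Sym(3)\times\Sym(2)$. Equality must hold, and $\nu=6$. For a transposition in $P$ we get $n=4$ and $r\leq3$.

If the orbit has $5$ points, then $P$ contains a $5$-cycle $\rho$, and $|P|$ divides $40$. Thus $\nu\in\{5,10,20\}$. The group $V=L/(\Lambda+2L)$ has order at most $4$, so $\rho$ acts on it trivially. The five roots $e_j-e_{\rho(j)}$ therefore have the same image in $V$. They add up to $0$ and generate $L$, so $V=0$ and $\nu=5$. The group $P$ contains an involution because $g\geq1$, and for it $n\geq3$ and $r=1$. This proves the claim.

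Under~\eqref{eq:choice}, every coset of $\Lambda'$ in $L'$ contains a root. Indeed, since $r<n$, two of the standard basis vectors of $\Z^n$ are congruent modulo $\Lambda'$, so $\Lambda'$ contains a root. If $r>1$, then some root lies outside $\Lambda'$. As $r\leq3$, this root and its negative represent all the other cosets.

The vectors of cycle sums of the elements $(\pi,b)\in Q$ with the chosen $\pi$ fill a coset of $\Lambda'$. So one of these vectors is a root $s$. It has $\|s\|=1$ and $n-2\geq1$ zero coordinates, which contradicts Lemma~\ref{lem:involution}.
\end{proof}

\section{Products of trees with prime branching number}
\label{sec:prime}

\begin{theorem}
\label{thm:prime}
For each prime $p$, only finitely many of the graphs $\DL_d(p)$ are Cayley graphs.
\end{theorem}

\begin{proof}
Fix $p$, let $d$ be large, and suppose that a simply transitive group $\Gamma$ exists. Let $n$ be the least integer with $p^n\geq d^2$. For large $d$ we have $n<d$, and so $dn\leq p^n-1$. Lemma~\ref{lem:plotkin} then gives $g\geq d/(p-1)-n$. Hence $p^{e-g}\leq p^n<pd^2$, and~\eqref{eq:order} with Lemma~\ref{lem:stabilizer} yields
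\begin{equation}
\label{eq:upper}
\nu\leq p\,d^3\,m\,(p-1)^{2m}.
\end{equation}

Suppose that $m\leq p^4$. Then~\eqref{eq:upper} bounds $\nu$ by $d^3$ times a constant depending only on $p$. But Corollary~\ref{cor:index} gives $\nu\geq\binom{d+k-1}{k}\geq2^k$ with $k=\lfloor d/(p+1)\rfloor$. This is impossible for large $d$.

Suppose that $m>p^4$. From $m^{d-1}\leq\nu\leq d!\leq d^{d-1}$ we get $m\leq d$. Now~\eqref{eq:m} and~\eqref{eq:upper} give
\[p^{4(d-2)}\leq m^{d-2}\leq p\,d^3\,p^{2d},\]
which also fails for large $d$.
\end{proof}

\section{Open questions}
\label{sec:open}

For an odd prime $p$, our estimates leave a finite range of values of $d$ between Proposition~\ref{prop:affine} and Theorem~\ref{thm:prime}. By Lemma~\ref{lem:plotkin}, a simply transitive group in this range would have to permute the trees by an element of order $p$.

\begin{question}
Is $\DL_d(p)$ a Cayley graph only when $d\leq p+1$? In particular, is $\DL_5(3)$ a Cayley graph?
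\end{question}

Our definition of the diagonal entries uses that $M$ acts on the children of a vertex as a cyclic group of prime order. We therefore have no result for composite branching numbers.

\begin{question}
Is $\DL_4(6)$ a Cayley graph? Are there, for each $q$, only finitely many Cayley graphs among the $\DL_d(q)$?
\end{question}

Finally, the proofs above treat $M$ as a group of translations without showing that it is one.

\begin{question}
Let $3\leq d\leq p+1$. Does every simply transitive group of automorphisms of $\DL_d(p)$ have abelian $M$, and act by affine maps in suitable coordinates?
\end{question}

\end{document}
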